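# Energy and uniton number of harmonic two-spheres

Claude

*Autonomous unpublished manuscript*

## Introduction

This article determines how much energy a harmonic two-sphere in the unitary group needs in order to have a given uniton number. The answer follows from an inequality which holds in every compact simple Lie group, and which comes from Morse theory on the loop group.

Two integers measure the complexity of a harmonic map $\phi:S^2\to U_n$. Uhlenbeck [Uh] showed that $\phi$ is built from a constant map by adding unitons. The least number needed is the minimal uniton number $r$, and $r\le n-1$. Valli [Va] showed that the energy is $8\pi d$ for an integer $d$, and that a uniton can always be removed so as to lower $d$. Hence $r\le d$. Anand [An1], [An2] found that this linear bound is not sharp, since $r\ge2$ forces $d\ge4$. A bound $d\ge r^2$ is the natural guess, and I recall it being suggested in connection with that work. Burstall and Guest [Bu-Gu] bounded $r$ in terms of the target, for all compact groups and inner symmetric spaces. I know of no earlier work determining which pairs $(r,d)$ occur, or giving a superlinear bound.

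We shall prove that a pair $(r,d)$ with $r\ge1$ occurs in $U_n$ if and only if
$$r\le n-1\quad\text{and}\quad d\ge \tfrac16\,r(r+1)(r+2).$$
The thresholds are thus $1,4,10,20,35,\dots$. The maps on a threshold are the dressing transforms of one totally geodesic sphere.

The method is that of [Bu-Gu]. There, an extended solution $\Phi$ is placed in a Bruhat cell and carried by the gradient flow of the energy of loops to an $S^1$-invariant limit. We apply this to $\Phi(w)^{-1}\Phi$, where $w$ is a general point of the domain. The label $\mu$ of the cell is then an invariant of $\phi$, which we call its *uniton vector*. If the flow is combined with a dilation about $w$, it converges near $w$. This forces the flow to lose at least $\frac12|\mu|^2$ units of degree at $w$.

The main technical result says that every simple root takes the value $0$, $1$ or $2$ on $\mu$, and that
$$d\ \ge\ \tfrac12|\mu|^2\ \ge\ \tfrac12|h|^2 .$$
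Here $\frac12|h|^2$ is the Dynkin index of the nilpotent orbit which contains $\phi^{-1}\phi_z$. Besides the result for $U_n$, it has two applications. First, for every compact simple group we find all the energies of harmonic spheres with a given nilpotent orbit, and of those with the largest possible uniton number. Second, we obtain a sharp area bound for minimal spheres in symmetric spaces. The inequalities also hold in higher genus, for maps of finite uniton number.

For groups other than $U_n$, the thresholds for intermediate uniton numbers are not determined here; we obtain only a cubic lower bound. Our area bound does not contain the Calabi–Barbosa bound for full maps into $S^{2m}$ ([Ca], [Ba]).

Several other ideas are borrowed. The local normal form is that of [Do-Pe-Wu]. Orders of vanishing of Plücker coordinates are used in a similar way in [Se-Wi]. The bilinear identity in §3 is the one behind the Toda equations [Le-Sa]. For noncompact targets, $\mathfrak{sl}_2$-triples give *upper* bounds for degrees [Bi-Co-GP-To].

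In §1 and §2 we review extended solutions and loop groups. The uniton vector is introduced in §3. The inequality, its case of equality and its sharpness are proved in §4. Uniton numbers are treated in §5, and symmetric spaces in §6.

## §1 Review of extended solutions

### Extended solutions and energy

Let $G$ be a compact, simple, simply connected Lie group, with highest root $\theta$. Normalize the invariant inner product by $|\theta^\vee|^2=2$. For $SU_n$ this is the trace form. Fix a faithful representation $G\subset SU_n$, and define $c$ by $-\operatorname{tr}XY=c\langle X,Y\rangle$.

Let $M$ be a compact connected Riemann surface. The *degree* of $\phi:M\to G$ is its energy divided by $8\pi$:
$$d(\phi)=\frac1{16\pi}\int_M|d\phi|^2 .$$
We do not distinguish a map from its left translates. A harmonic sphere in $U_n$ has constant determinant, so it may be regarded as a map into $SU_n$.

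Let $\Omega$ be the group of Laurent polynomial loops $\gamma:S^1\to G$ with $\gamma(1)=1$. Let $\Omega^L$ consist of those whose powers of $\lambda$ lie in $[-L,L]$.

*Definition:* An *extended solution* is a smooth map $\Phi:M\to\Omega^L$, for some $L$, such that
$$\Phi^{-1}\Phi_z=\tfrac12(1-\lambda^{-1})\,\phi^{-1}\phi_z,\qquad \phi=\Phi|_{\lambda=-1}.$$
The map $\phi$ is then harmonic, and is said to have *finite uniton number*.

**Theorem 1.1** ([Uh], [Se]; see [Bu-Gu, §1]). *Every harmonic map $S^2\to G$ has finite uniton number. On any $M$, two extended solutions of the same map differ by left multiplication by a constant loop.*

### The holomorphic description

Put $\Lambda=G^{\mathbf C}((\lambda))$, $\Lambda^+=G^{\mathbf C}[[\lambda]]$ and $H_+=\mathbf C^n[[\lambda]]$. By [Pr-Se, Chapter 8], we have $\Omega\cong\Lambda/\Lambda^+$. The map $\gamma\mapsto\gamma H_+/\lambda^LH_+$ embeds $\Omega^L$ as a projective variety in the Grassmannian of $nL$-planes in $\lambda^{-L}H_+/\lambda^LH_+$. Holomorphic maps into $\Omega^L$ have local holomorphic lifts $\Psi$ to $\Lambda$ (see Theorem 2.1).

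**Proposition 1.2** ([Se], [Bu-Gu, Proposition 1.4]). *A map $\Phi:M\to\Omega^L$ is an extended solution if and only if it is holomorphic and its local holomorphic lifts satisfy*
$$\lambda\Psi^{-1}\Psi_z\in\mathfrak g^{\mathbf C}[[\lambda]].\tag{H}$$
*The constant term of this series is conjugate to $-\frac12\phi^{-1}\phi_z$.*

**Proposition 1.3** ([Va], [Se], [Bu-Ra]). *The number $d(\phi)$ is an integer, and the curve $\Phi$ has degree $c\,d(\phi)$ in the Plücker embedding.*

To check the constant, put $A=\frac12\phi^{-1}\phi_z$. The derivative of the subspace $\Phi H_+$ has squared norm $\operatorname{tr}AA^*$, so the Plücker degree is $\frac1\pi\int\operatorname{tr}AA^*\,dx\,dy=c\,d(\phi)$.

By (H), the action of $g\in\Lambda$ on $\Lambda/\Lambda^+$ takes extended solutions to extended solutions. We call $g\cdot\Phi$ a *dressing transform* of $\Phi$. The Plücker degree is the degree of the bundle $Y/\Phi H_+$, for any fixed lattice $Y$ containing all the $\Phi(z)H_+$. Dressing therefore preserves it.

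## §2 Review of loop groups

### Birkhoff and Bruhat decompositions

Fix a maximal torus and simple roots $\alpha_i$. For $\xi$ in the coroot lattice, write $\lambda^\xi$ for the corresponding homomorphism. For dominant $\xi$, put $U_\xi=\Lambda^+\lambda^\xi\Lambda^+/\Lambda^+$.

**Theorem 2.1** ([Pr-Se, Chapter 8]).

(1) *Each $\Omega^L$ is a disjoint union of finitely many of the locally closed sets $U_\xi$.*

(2) *The base point has a Zariski open neighbourhood in $\Omega^L$ whose points are uniquely of the form $\psi\Lambda^+$, with $\psi=1+\lambda^{-1}\psi_1+\dots+\lambda^{-L}\psi_L\in\Lambda$. The $\psi_j$ are regular functions on this neighbourhood.*

### The gradient flow

Let $R_t$ be the substitution $\lambda\mapsto t\lambda$. For $0<t\le1$, its action on $\Lambda/\Lambda^+$ is the upward gradient flow of the energy of loops [Bu-Gu, §2]. On $U_\xi$ we have
$$\lim_{t\to0}R_t(a\lambda^\xi\Lambda^+)=a(0)\lambda^\xi\Lambda^+\qquad(a\in\Lambda^+).\tag{1}$$

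We need this flow in Plücker coordinates. The Plücker space is spanned by wedge products of $nL$ monomials $\lambda^j\epsilon_a$, where $-L\le j<L$ and $\epsilon_1,\dots,\epsilon_n$ is a basis of $\mathbf C^n$. The total exponent of $\lambda$ is greatest for the single product representing $H_+$.

Let $\mathcal V_k$ be the span of the products whose total exponent is smaller than this by $k$. Write $P(\gamma)=\sum_{k\ge0}P_k(\gamma)$ for the corresponding decomposition of the Plücker vector of $\gamma$. Up to a common factor, $R_t$ multiplies $\mathcal V_k$ by $t^{-k}$.

**Lemma 2.2.** *Let $N=\frac c2|\xi|^2$. Then $P_N\ne0$ on $U_\xi$, and $P_k=0$ on $\overline{U_\xi}$ for $k>N$.*

*Proof.* Let $\xi_1,\dots,\xi_n$ be the eigenvalues of $\xi$ on $\mathbf C^n$; their sum is zero. The Plücker vector of $\lambda^\xi H_+$ lies in $\mathcal V_k$ for
$$k=\sum_a\tfrac12\xi_a(\xi_a-1)=N.$$
The group $G^{\mathbf C}$ preserves $\mathcal V_N$. As $t\to0$, the flow tends to the highest nonzero component of $P$. By (1), this component is $P_N$. ∎

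For $\psi$ as in Theorem 2.1(2), we take $P(\psi)$ to be the wedge product of the vectors $\lambda^j\psi\epsilon_a$, $0\le j<L$. Then $P_0=1$, and
$$P_k\ \text{is a weighted homogeneous polynomial of degree }k\text{ in the }\psi_j,\ \text{where }\psi_j\text{ has weight }j.\tag{2}$$

### Nilpotent orbits

We use the following standard facts [Co-Mc]. There are finitely many nilpotent orbits $\mathcal O\subset\mathfrak g^{\mathbf C}$, each locally closed and invariant under scaling. A nonzero orbit contains the element $e$ of an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h$ dominant, and it determines $h$. The *Dynkin index* of $\mathcal O$ is the integer $\frac12|h|^2$. The closure $\overline{\mathcal O}$ contains the sum $\mathfrak g_{\ge2}$ of the eigenspaces of $\operatorname{ad}h$ with eigenvalue at least $2$.

**Lemma 2.3.** *If $y\in\mathcal O$, then $\exp(y/\lambda)\Lambda^+\in U_h$.*

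*Proof.* After conjugation, it suffices to apply the homomorphism $SL_2\mathbf C\to G^{\mathbf C}$ of the triple to the identity
$$\begin{pmatrix}1&\lambda^{-1}\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}\begin{pmatrix}\lambda&1\\-1&0\end{pmatrix},$$
and to note that $-h$ is conjugate to $h$. ∎

For $e\in\mathcal O$, the map
$$\Phi_e(z)=\exp(ze/\lambda)\Lambda^+$$
extends holomorphically to $S^2$ and satisfies (H). By (2) and Lemmas 2.2 and 2.3, its harmonic map has degree $\frac12|h|^2$. We may choose $e$ so that the triple comes from a homomorphism $SU_2\to G$. The harmonic map is then the image of a great two-sphere in $SU_2$, and so is totally geodesic.

## §3 The uniton vector

From now on, $\Phi:M\to\Omega^L$ is a nonconstant extended solution with harmonic map $\phi$.

### Relative position

**Proposition 3.1.** *There is a unique dominant $\mu\ne0$ such that $\Phi(w)^{-1}\Phi(z)\in U_\mu$ for all $(z,w)$ in an open dense subset of $M\times M$. For all $(z,w)$ this loop lies in $\overline{U_\mu}$. Moreover, $-\mu$ is conjugate to $\mu$.*

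*Proof.* Take holomorphic lifts $\Psi,\tilde\Psi$ over two discs. The loop $\Phi(w)^{-1}\Phi(z)$ lies in the same Bruhat cell as $\tilde\Psi(w)^{-1}\Psi(z)\Lambda^+$, and the latter is holomorphic in $(z,w)$. The Zariski closure of its image is irreducible, so one cell meets this closure in a dense open set. This proves the first two assertions over a product of discs. Since $M\times M$ is connected, the cell does not depend on the discs.

We have $\mu\ne0$ because $\Phi$ is not constant. Exchanging $z$ and $w$ inverts the loop, which gives the last assertion. ∎

*Definition:* We call $\mu=\mu(\phi)$ the *uniton vector* of $\phi$.

By Theorem 1.1, it depends only on $\phi$. It is unchanged by dressing.

### The values of the simple roots

The next theorem is a two-point counterpart of the reduction to canonical elements in [Bu-Gu, Theorem 4.5].

**Theorem 3.2.** *For each simple root, $\alpha_i(\mu)\in\{0,1,2\}$.*

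*Proof.* Suppose that $\alpha_i(\mu)\ge3$. Let $\omega_i$ be the corresponding fundamental weight, and work in the irreducible representation with lowest weight $-\omega_i$. Every other weight has the form $-\omega_i+\alpha_i+\beta$, where $\beta$ is a sum of positive roots or zero. So $\lambda^\mu$ acts as $\lambda^{-p}(\Pi+O(\lambda^3))$, where $\Pi$ has rank one and $p=\omega_i(\mu)>0$.

Let $\Psi$ be a holomorphic lift over a disc $\Delta$, and consider the matrix
$$D(z,w)=\lambda^p\,\Psi(w)^{-1}\Psi(z)\qquad(z,w\in\Delta).$$
On a dense set, $D=a(\Pi+O(\lambda^3))b$ with $a,b\in\Lambda^+$. Hence $D$ is everywhere a power series in $\lambda$, and all its $2\times2$ minors are $O(\lambda^3)$. Some entry $D_{jk}$ has a constant term $\tau(z,w)$ which is not identically zero. Since $D(z,z)=\lambda^pI$, the function $\tau$ vanishes on the diagonal.

By (H), $B=\lambda\Psi^{-1}\Psi_z$ is a power series. We have
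$$\lambda\partial_zD=DB(z),\qquad \lambda\partial_wD=-B(w)D,\qquad\lambda^2\partial_z\partial_wD=-B(w)DB(z).$$
Therefore
$$\lambda^2\big(D_{jk}\,\partial_z\partial_wD_{jk}-\partial_zD_{jk}\,\partial_wD_{jk}\big)=-\sum_{l,m}B_{jl}(w)B_{mk}(z)\big(D_{jk}D_{lm}-D_{jm}D_{lk}\big).$$
The right side is $O(\lambda^3)$. It follows that $\partial_z\partial_w\log\tau=0$ wherever $\tau\ne0$.

Near a general point of the diagonal, $\tau$ is $(z-w)^q$ times a nonvanishing holomorphic function, with $q\ge1$. There $\partial_z\partial_w\log\tau$ has the pole $q/(z-w)^2$. This is a contradiction. ∎

### Expansion at a point

**Lemma 3.3.** *Let $z$ be a coordinate centred at $w$, and suppose that $\Phi(w)=1$. There is a nilpotent element $e$, conjugate to $-\frac12\phi^{-1}\phi_z(w)$, such that with the normalization $P_0=1$,*
$$P_k(\Phi(z))=z^kP_k(\exp(e/\lambda))+O(z^{k+1}).$$

*Proof.* Near $w$, use the lift $\psi$ of Theorem 2.1(2). The series $\psi^{-1}\psi_z$ contains only negative powers of $\lambda$. By (H), it equals $\lambda^{-1}\eta(z)$ for a holomorphic function $\eta$. Put $e=\eta(0)$ and $\psi_0=1$. For $j\ge1$ we have $\psi_j'=\psi_{j-1}\eta$ and $\psi_j(0)=0$. Hence
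$$\psi_j=z^je^j/j!+O(z^{j+1}).$$
As $\psi_{L+1}=0$, the element $e$ is nilpotent. Now apply (2). ∎

In other words, $R_t\Phi(tz)\to\Phi_e(z)$ as $t\to0$, for every $z\in\mathbf C$.

Locally, $\phi^{-1}\phi_z$ is conjugate to a holomorphic function with nilpotent values. So it lies in a single orbit outside a finite subset of $M$.

*Definition:* We call this orbit $\mathcal O=\mathcal O(\phi)$ the *nilpotent type* of $\phi$, and write $h$ for the dominant element which it determines.

The nilpotent type is also unchanged by dressing.

## §4 Harmonic maps into Lie groups

### The main inequality

Call $w\in M$ *general* if $\Phi(w)^{-1}\Phi(z)\in U_\mu$ for some $z$, and $\phi^{-1}\phi_z(w)\in\mathcal O$. The general points include an open dense set.

**Theorem 4.1.** *Every nonconstant harmonic map $\phi:M\to G$ of finite uniton number satisfies*
$$d(\phi)\ \ge\ \tfrac12|\mu|^2\ \ge\ \tfrac12|h|^2 .$$

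*Proof.* Choose a general point $w$, and replace $\Phi$ by $\Phi(w)^{-1}\Phi$. Put $N=\frac c2|\mu|^2$. Let $\mathcal L$ be the pull-back of the hyperplane bundle under the Plücker embedding; it has degree $c\,d(\phi)$. Each $P_k(\Phi)$ is a holomorphic section of $\mathcal L\otimes\mathcal V_k$.

By Proposition 3.1 and Lemma 2.2, the section $P_N(\Phi)$ is not identically zero, and $P_k(\Phi)=0$ for $k>N$. By Lemma 3.3, $P_N(\Phi)$ vanishes at $w$ to order at least $N$. Hence $c\,d(\phi)\ge N$.

Lemma 3.3 also gives $P_k(\exp(e/\lambda))=0$ for $k>N$, where $e\in\mathcal O$. By Lemmas 2.2 and 2.3, $\frac c2|h|^2\le N$. ∎

The curve $[P_N(\Phi)]$ is the $S^1$-invariant limit of $\Phi$ under the gradient flow. So the proof shows that $d(\phi)$ exceeds the degree of this limit by at least $\frac12|\mu|^2$.

### The case of equality

We first show that $\Phi_e$ is infinitesimally rigid. For an extended solution with local lift $\Psi$, put
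$$\mathfrak H=\mathfrak g^{\mathbf C}((\lambda)),\qquad \mathfrak W(z)=\operatorname{Ad}\Psi(z)\,\mathfrak g^{\mathbf C}[[\lambda]].$$
By (H), differentiation in $z$ maps sections of $\mathfrak W$ to sections of $\lambda^{-1}\mathfrak W$. It therefore induces an operator $\partial$ from sections of $\mathfrak H/\mathfrak W$ to one-forms with values in $\mathfrak H/\lambda^{-1}\mathfrak W$. All sections below have poles of bounded order in $\lambda$, so they are sections of bundles of finite rank.

**Lemma 4.2.** *For the extended solution $\Phi_e$, every holomorphic section $\sigma$ of $\mathfrak H/\mathfrak W$ over $S^2$ with $\partial\sigma=0$ is represented by a constant element of $\mathfrak H$.*

*Proof.* Decompose $\mathfrak g^{\mathbf C}$ into Jordan blocks for $\operatorname{ad}e$. It suffices to treat one block $V$, with basis $v_j=(\operatorname{ad}e)^jv_0$, $0\le j\le m$.

The $\mathbf C((\lambda))$-linear map $v_j\mapsto\lambda^jv_j$ carries this part of $\mathfrak W(z)$ to $\prod_j\lambda^jF_j(z)$, where
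$$F_j(z)=\exp(z\operatorname{ad}e)\operatorname{Span}\{v_0,\dots,v_j\}.$$
Here $F_j=0$ for $j<0$ and $F_j=V$ for $j\ge m$. The $F_j$ are the osculating spaces of a rational normal curve.

We must therefore show that a section $\sigma$ of $V/F_j$, whose derivative vanishes modulo $F_{j+1}$, is represented by a constant. This is clear for $j<0$ and for $j\ge m$.

Let $0\le j<m$. The line bundle $V/F_{m-1}$ has degree $m$, and the constants give all its sections. After subtracting a constant, we may assume that $\sigma$ takes values in $F_{m-1}/F_j$.

Suppose that $\sigma$ takes values in $F_l/F_j$, with $j<l<m$. Its derivative then vanishes modulo $F_l$. Differentiation induces an injection $F_l/F_{l-1}\to F_{l+1}/F_l$, so $\sigma$ takes values in $F_{l-1}/F_j$. By descending induction, $\sigma=0$. ∎

**Theorem 4.3.** *In Theorem 4.1, the following are equivalent:*

(a) $d(\phi)=\frac12|\mu|^2$;

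(b) $d(\phi)=\frac12|h|^2$;

(c) *$M=S^2$ and, in a suitable coordinate, $\Phi$ is a dressing transform of $\Phi_e$ for some $e\in\mathcal O$.*

*In this case $\mu=h$.*

*Proof.* By §2, (c) implies (b) and $\mu=h$. By Theorem 4.1, (b) implies (a). Assume (a), and keep the notation of the proof of Theorem 4.1.

We have $\deg\mathcal L=N$, so $\mathcal L$ is the line bundle of the divisor $Nw$ for every general $w$. Thus the image of $Nw$ in the Jacobian is constant on an open set, and $M=S^2$.

Choose a coordinate with $w=0$. By Lemma 3.3,
$$P(\Phi(z))=\sum_{k=0}^Nz^kq_k(z),$$
where $q_k$ is a polynomial of degree at most $N-k$, $q_0(0)\ne0$, and $q_N$ is a nonzero constant. Consider the family
$$\Phi^t(z)=R_t\Phi(tz)=\Big[\sum_kz^kq_k(tz)\Big].$$
Even at $t=0$, the right side is a map of degree $N$ without base points. So the family is holomorphic on $\mathbf C\times S^2$, and $\Phi^0=\Phi_e$.

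Let $\Psi(t,z)$ be a local holomorphic lift of the family. The class $u$ of $(\partial_t\Psi)\Psi^{-1}$ in $\mathfrak H/\mathfrak W$ does not depend on the lift. It satisfies $\partial u=0$, by (H) and the identity
$$\partial_z\big((\partial_t\Psi)\Psi^{-1}\big)=\operatorname{Ad}\Psi\,\big(\partial_t(\Psi^{-1}\partial_z\Psi)\big).$$
If $u\equiv0$, then $\Phi=\Phi^1=\Phi^0$ and we are done.

Otherwise write $u=t^{k-1}\tilde u$, where $k\ge1$ and $\sigma=\tilde u|_{t=0}$ is nonzero. Then $\partial\sigma=0$. By Lemma 4.2, $\sigma$ is represented by a constant $X\in\mathfrak H$, which we may take to be a Laurent polynomial.

The relation $\Phi^{st}(z)=R_s\Phi^t(sz)$ gives $s^k\sigma(z)=R_s\sigma(sz)$. So $s^{-k}R_sX$ also represents $\sigma$. Averaging over $|s|=1$, we may assume that $X=\lambda^kY$ with $Y\in\mathfrak g^{\mathbf C}$. Since $\lambda^{2L}\mathfrak g^{\mathbf C}[[\lambda]]\subset\mathfrak W$ and $\sigma\ne0$, we have $k<2L$.

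Now replace $\Phi$ by $\exp(-\lambda^kY/k)\cdot\Phi$. This preserves all our assumptions, including the value of $L$. It replaces $\Phi^t$ by $\exp(-t^k\lambda^kY/k)\cdot\Phi^t$, and $u$ by a conjugate of $u-t^{k-1}\lambda^kY$. So $\Phi^0$ is unchanged, and the order of vanishing of $u$ increases. After fewer than $2L$ such steps, $u\equiv0$. ∎

### Existence

**Theorem 4.4.** *Let $\mathcal O$ be a nonzero nilpotent orbit. The degrees of harmonic maps $S^2\to G$ of type $\mathcal O$ are exactly the integers $d\ge\frac12|h|^2$. Each is attained by a map with $\mu=h$.*

*Proof.* The condition is necessary by Theorem 4.1. For the converse, let $(e,h,f)$ be a triple with $h$ dominant, and let $x$ be a highest root vector. Then $[e,x]=0$ and $e,x\in\mathfrak g_{\ge2}$. So $ze+sx\in\overline{\mathcal O}$ for all $z,s$, and $e+sx\in\mathcal O$ for all but finitely many $s$.

For $m\ge0$, put
$$s(z)=\sum_{j=1}^m\frac1{z-j},\qquad\psi(z)=\exp\big(\lambda^{-1}(ze+s(z)x)\big).$$
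This meromorphic map into a projective variety $\Omega^L$ extends holomorphically to $S^2$. Since $\psi^{-1}\psi_z=\lambda^{-1}(e+s'x)$, it is an extended solution of type $\mathcal O$. Applying Lemma 2.3 to $\psi(w)^{-1}\psi(z)$ gives $\mu=h$.

To find the degree, regard $z$ and $s$ as independent, and put
$$Q(z,s)=P\big(\exp(\lambda^{-1}(ze+sx))\big),\qquad N=\tfrac c2|h|^2.$$
By (2) and Lemmas 2.2 and 2.3, the polynomial $Q$ has total degree at most $N$, and $Q(z,0)$ has degree exactly $N$. Also $Q$ has no zeros, as $P_0=1$.

For fixed $z$, the curve $s\mapsto[Q(z,s)]$ is a dressing transform of $\Phi_x$. It therefore has Plücker degree $\frac c2|\theta^\vee|^2=c$. So $Q(z,s)$ has degree exactly $c$ in $s$, for every $z$.

It follows that $Q(z,s(z))$ has a pole of order $c$ at each of $1,\dots,m$. Since $s(\infty)=0$, it has a pole of order $N$ at infinity. The Plücker degree is $N+cm$, so $d=\frac12|h|^2+m$. ∎

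## §5 Uniton numbers

### The unitary group

For $G=SU_n$, write $\mu=(\mu_1\ge\dots\ge\mu_n)$. Uhlenbeck's minimal uniton number $r(\phi)$ is the least $r$ such that $\gamma\Phi$ is a polynomial in $\lambda$ of degree at most $r$, for some constant loop $\gamma$ in $U_n$.

**Lemma 5.1.** $r(\phi)=\mu_1=-\mu_n$.

*Proof.* Put $W(z)=\Phi(z)H_+$. By Proposition 3.1, $\mu_1=-\mu_n$, and this is the least $r$ such that $\lambda^rW(z)\subset W(w)$ for all $z,w$.

The loop $\gamma\Phi$ is a polynomial of degree at most $r$ if and only if $\lambda^rH_+\subset\gamma W\subset H_+$. Hence $\mu_1\le r(\phi)$.

Conversely, the lattice $Y=\sum_zW(z)$ has the form $\gamma^{-1}H_+$ for a loop $\gamma$ in $U_n$. It satisfies $\lambda^{\mu_1}Y\subset W(w)\subset Y$ for all $w$. Hence $r(\phi)\le\mu_1$. ∎

**Theorem 5.2.** *Let $r\ge1$ and $d$ be integers. There is a harmonic map $S^2\to U_n$ with minimal uniton number $r$ and energy $8\pi d$ if and only if*
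$$r\le n-1\quad\text{and}\quad d\ge\binom{r+2}3 .$$
*The maps with $d=\binom{r+2}3$ are, up to reparametrization, the dressing transforms of $\Phi_e$, where $e$ has one Jordan block of size $r+1$ and all others of size one.*

*On a surface of positive genus, every harmonic map of finite uniton number $r\ge1$ has $d>\binom{r+2}3$.*

*Proof.* The sequence $\mu$ is symmetric about zero and runs from $r$ to $-r$. By Theorem 3.2, its steps are at most $2$. Hence $r\le n-1$ and $\mu_{j+1}\ge r-2j$. Theorem 4.1 gives
$$d\ \ge\ \sum_{\mu_a>0}\mu_a^2\ \ge\ r^2+(r-2)^2+\dots=\binom{r+2}3,$$
where the last sum runs over the positive numbers $r-2j$.

If equality holds, Theorem 4.3 applies. In particular $M=S^2$, and the positive eigenvalues of $h=\mu$ are exactly $r,r-2,\dots$. So $e$ has the stated Jordan form.

Conversely, apply Theorem 4.4 to this orbit, whose index is $\binom{r+2}3$. By Lemma 5.1, the resulting maps have uniton number $r$. ∎

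### Example

The uniton number cannot be read off from the nilpotent type. Let $E_k$ be the osculating bundle of rank $k$ of the rational normal curve in $\mathbf C^6$. It has degree $-k(6-k)$. The formula
$$\Phi H_+=E_1+\lambda E_3+\lambda^2E_5+\lambda^3H_+$$
defines an extended solution in $U_6$, of degree $5+9+5=19$.

The osculating flags at distinct points are opposite, so $\mu=(3,1,1,-1,-1,-3)$ and $r=3$. On the other hand, $\phi^{-1}\phi_z$ has three Jordan blocks of size two. Theorem 4.1 reads $19\ge11\ge3$.

### Other groups

For general $G$, the minimal uniton number of [Bu-Gu] is the least $r$ such that $\gamma\operatorname{Ad}\Phi$ has all its powers of $\lambda$ in $[-r,r]$, for some constant loop $\gamma$ in $\operatorname{Ad}G$. For $SU_n$ it agrees with Uhlenbeck's.

The general pole order of $\operatorname{Ad}(\Phi(w)^{-1}\Phi(z))$ is $\theta(\mu)$. Therefore
$$\tfrac12\theta(\mu)\le r(\phi)\le\theta(\mu),\tag{3}$$
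where the upper bound comes from taking $\gamma=\operatorname{Ad}\Phi(w)^{-1}$.

Let $\rho^\vee$ be the sum of the fundamental coweights $\omega_i^\vee$. By [Bu-Gu, Corollary 4.6], $r(\phi)\le r(G)$, where $r(G)=\theta(\rho^\vee)$.

**Theorem 5.3.** *We have $r(\phi)=r(G)$ if and only if $\mathcal O(\phi)$ is the regular nilpotent orbit. Consequently, the degrees of harmonic spheres with $r(\phi)=r(G)$ are exactly the integers $d\ge2|\rho^\vee|^2$.*

*Proof.* Suppose that $\mathcal O$ is regular, so that $h=2\rho^\vee$. The inner products of fundamental coweights are positive. So Theorem 3.2 and the inequality $|\mu|\ge|h|$ force $\mu=2\rho^\vee$. By (3), $r(\phi)=r(G)$.

Conversely, let $r(\phi)=r(G)$, and pass to the adjoint group. We use [Bu-Gu, Theorem 4.5 and Propositions 2.7 and 4.3]. After multiplication by a constant loop, $\Phi$ has a holomorphic lift $A\lambda^\xi$ over some disc, where $A$ takes values in $\Lambda^+$ and $\xi$ is a sum of distinct fundamental coweights. Moreover $r(\phi)\le\theta(\xi)$. Hence $\xi=\rho^\vee$.

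Write $A^{-1}A_z=\sum_{j\ge0}\lambda^jA_j$. Condition (H) says that $A_j$ involves only roots of height at most $j+1$. The constant term in (H) is the sum over $j$ of the parts of $A_j$ of height $j+1$. It is regular if and only if $A_0$ has a nonzero component along every simple root.

If $\mathcal O$ is not regular, then one of these components, say along $\alpha_i$, vanishes identically. For $j\ge1$, a root of height at most $j+1$ contains $\alpha_i$ at most $j$ times, since higher multiples of $\alpha_i$ are not roots. Thus, for every $j\ge0$, the eigenvalues of $\operatorname{ad}\omega_i^\vee$ occurring in $A_j$ are at most $j$.

This means that $A\lambda^{\omega_i^\vee}\Lambda^+$ is a constant loop $\gamma$. Over the disc, $\gamma^{-1}\Phi$ then takes values in the Bruhat cell of $\rho^\vee-\omega_i^\vee$. By analytic continuation,
$$r(\phi)\le\theta(\rho^\vee-\omega_i^\vee)<r(G),$$
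a contradiction. The last assertion follows from Theorem 4.4. ∎

The thresholds are the Dynkin indices of the principal three-dimensional subgroups [Dy]:

| $G$ | $r(G)$ | least degree with $r(\phi)=r(G)$ |
|---|---|---|
| $SU_n$ | $n-1$ | $(n-1)n(n+1)/6$ |
| $Spin_{2n+1}$ | $2n-1$ | $n(n+1)(2n+1)/3$ |
| $Sp_n$ | $2n-1$ | $n(2n-1)(2n+1)/3$ |
| $Spin_{2n}$ | $2n-3$ | $(n-1)n(2n-1)/3$ |
| $G_2$ | $5$ | $28$ |
| $F_4$ | $11$ | $156$ |
| $E_6$ | $11$ | $156$ |
| $E_7$ | $17$ | $399$ |
| $E_8$ | $29$ | $1240$ |

For intermediate uniton numbers we have a bound independent of the group. The table shows that its exponent is optimal.

**Corollary 5.4.** *In every compact simple Lie group, $d(\phi)\ge r(\phi)^3/116$.*

*Proof.* Suppose that $G$ is classical, and let $m$ be the largest eigenvalue of $\mu$ in the defining representation. By (3), $r\le\theta(\mu)\le2m$. This representation multiplies degrees by at most $2$. So Theorem 5.2 gives $2d\ge m^3/6\ge r^3/48$.

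If $G$ is exceptional, then $r\le29$, and $r^2\le\theta(\mu)^2\le2|\mu|^2\le4d$. ∎

## §6 Harmonic maps into symmetric spaces

Let $\kappa$ be an involution of $G$, inner or outer, with fixed group $K$ and decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Give $G/K$ the metric defined by our inner product on $\mathfrak p$.

The Cartan map $gK\mapsto g\kappa(g)^{-1}$ is totally geodesic and doubles lengths. We define the nilpotent type of a harmonic sphere in $G/K$ to be that of its Cartan image. In terms of a local lift $g$, this is the orbit containing the $\mathfrak p^{\mathbf C}$-component of $g^{-1}g_z$ at a general point.

**Theorem 6.1.** *A nonconstant harmonic map $S^2\to G/K$ of type $\mathcal O$ has area at least $\pi|h|^2$. For every nonzero nilpotent orbit meeting $\mathfrak p^{\mathbf C}$, this value is attained by a totally geodesic sphere.*

*Proof.* Harmonic spheres are weakly conformal, so area equals energy. The area is therefore $2\pi d$, where $d$ is the degree of the Cartan image. Theorem 4.1 gives the bound.

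By [Sek], a nilpotent orbit meeting $\mathfrak p^{\mathbf C}$ arises from a homomorphism $SU_2\to G$ which carries the standard involution of $SU_2$ to $\kappa$. This homomorphism multiplies the inner product by $\frac12|h|^2$. It induces a totally geodesic map $SU_2/U_1\to G/K$ of type $\mathcal O$. Since $SU_2/U_1$ has area $2\pi$, this map has area $\pi|h|^2$. ∎

Finally, regard the Grassmannian $Gr_m(\mathbf C^n)$, $m\le n/2$, as a set of involutions in $U_n$. By [Bu-Gu, §5], its harmonic spheres have $r\le\min(2m,n-1)$.

**Corollary 6.2.** *For each $r$ with $1\le r\le\min(2m,n-1)$, the least degree of a harmonic map $S^2\to Gr_m(\mathbf C^n)$ with minimal uniton number $r$ is $\binom{r+2}3$.*

*Proof.* Theorem 5.2 gives the lower bound. Apply the irreducible representation of dimension $r+1$ to the great sphere of trace-free elements of $SU_2$. Up to a scalar, the image consists of involutions whose eigenspaces have dimensions $\lfloor\frac{r+1}2\rfloor$ and $\lceil\frac{r+1}2\rceil$. By the hypothesis on $r$, adding a suitable constant involution gives a map into $Gr_m(\mathbf C^n)$. It has uniton number $r$ and degree $\binom{r+2}3$. ∎
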